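\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Kzero}{\mathcal{K}_o^n}
\newcommand{\Haus}{\mathcal{H}^{n-1}}
\newcommand{\gs}{\nabla_{\mathbb{S}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gam}{\gamma_{n,p}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle_{\!\sigma}}
\newcommand{\lev}[1]{\langle #1\rangle_t}

\begin{document}

\title[Integral affine surface area and variational capacity]
{$L_p$-Integral Affine Surface Area Can Exceed Variational Capacity:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

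\begin{abstract}
Feng and Zhang recently disproved, for all $n\geq2$ and $1<p<n$, a
geometric and an analytic inequality between $L_p$-integral affine
surface area and $L_p$-variational capacity that Ludwig-Xiao-Zhang had
asked about. We give a short calculus proof of their theorem. The
counterexample is a ball with a thin smooth ridge along its equator.
\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^n$, with $n\geq2$, and fix an exponent $1<p<n$. Write
$B^n$ for the unit ball, $\omega_n$ for its volume, and $\sigma$ for
the surface measure on the unit sphere $\Sph$. Put
\[
M=\sigma(\Sph)=n\omega_n,
\qquad
\avg{q}=\frac1M\int_{\Sph}q\,d\sigma .
\]
Let $\Kzero$ be the class of compact convex sets having the origin as
an interior point. For $K\in\Kzero$, the outer unit normal
$\nu=\nu_K(x)$ exists at $\Haus$-almost every $x\in\partial K$.

The $L_p$-mixed volume of $K\in\Kzero$ and the segment
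$\bar u=[-u/2,u/2]$, $u\in\Sph$, is
\[
V_p(K,\bar u)=\frac1{2^pn}\int_{\partial K}
|u\cdot\nu|^p\,(x\cdot\nu)^{1-p}\,d\Haus(x).
\]
In the normalization of Ludwig-Xiao-Zhang \cite{LXZ}, the
\emph{$L_p$-integral affine surface area} of $K$ is
\begin{equation}\label{eq:Phi}
\Phi_p(K)=M\avg{v_K^{-n/p}}^{-p/n},
\qquad\text{where}\quad
v_K(u)=\frac{V_p(K,\bar u)}{V_p(B^n,\bar u)} .
\end{equation}
This functional belongs to Lutwak's $L_p$ Brunn-Minkowski theory
\cite{Lutwak}, and its sharp lower bound in terms of volume is the
$L_p$ Petty projection inequality of Lutwak-Yang-Zhang \cite{LYZ}. The
\emph{$L_p$-variational capacity} of $K$ is
\[
C_p(K)=\inf\left\{\int_{\R^n}|\nabla\varphi|^p\,dx:
\varphi\in C_c^\infty(\R^n),\ \varphi\geq\mathbf 1_K\right\}.
\]
The two functionals are compared by means of the constant
\[
\gam=\left(\frac{p-1}{n-p}\right)^{p-1},
\]
for which $\Phi_p(B^n)=\gam C_p(B^n)=M$.

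By \cite[Lemma~1]{LXZ}, each of $\Phi_p(K)$ and $\gam C_p(K)$ lies
between $n\omega_n^{p/n}V(K)^{(n-p)/n}$, where $V$ is volume, and the
$L_p$-surface area
\[
S_p(K)=\int_{\partial K}(x\cdot\nu)^{1-p}\,d\Haus(x).
\]
At the endpoint $p=1$ the capacity of a convex body is its surface
area, so that $\Phi_1\leq C_1$. This led to the following question in
\cite{LXZ}, in which $\lev f$ is the $L_p$ convexification of a level
set of $f$, recalled in Section~\ref{sec:prelim}.

\medskip
\noindent\textbf{Question.} \textit{Let $1<p<n$. Does one always have}
\[
\Phi_p(K)\leq\gam C_p(K)
\quad\textit{and}\quad
\int_0^\infty\Phi_p(\lev f)\,dt\leq\gam\int_0^\infty C_p(\lev f)\,dt
\]
\textit{for $K\in\Kzero$ and $f\in C_c^\infty(\R^n)$?}
\medskip

Feng-Zhang \cite{FZ} showed that neither inequality holds. Our purpose
is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.1]{FZ}}]\label{thm:main}
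Let $n\geq2$ and $1<p<n$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item Some origin-symmetric $K\in\Kzero$, whose boundary is $C^\infty$
and has positive Gauss curvature at every point, satisfies
\[
\Phi_p(K)>\gam C_p(K).
\]
\item Some nonnegative $f\in C_c^\infty(\R^n)$ satisfies
\[
\int_0^\infty\Phi_p(\lev f)\,dt>\gam\int_0^\infty C_p(\lev f)\,dt .
\]
\end{enumerate}
\end{theorem}

The substance of the theorem is part (i). In \cite{FZ}, the support
function of the ball is perturbed by a spherical harmonic. The second
variation of $S_p-\Phi_p$ is computed with the Funk-Hecke formula, that
of $S_p-\gam C_p$ is bounded below using a solution of the linearized
$p$-Laplace equation, and the two are compared in high degree through
asymptotics of the Gamma function.

We keep the plan of perturbing the ball and estimating the capacity by
a test function, but we use a perturbation with \emph{small support}:
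a ridge of height $\eps^3$ and width of order $\eps$. Its slope adds a
term of order $\eps^5$ to $\Phi_p$. The test function feels the slope
only in a layer of thickness of order $\eps$, so the corresponding term
in the capacity bound is $O(\eps^6)$. The thinness of the ridge also
gives $\Phi_p=S_p+O(\eps^6)$. Since the quadratic terms in these two
estimates are negligible by size, they never have to be computed. No
spherical harmonics, differential equations or special functions enter.

Localized perturbations have been used before to separate surface area
from capacity. Bucur-Fragal\`a-Lamboley \cite{BFL} used them to exclude
smooth, positively curved patches from minimizers in the
P\'olya-Szeg\H{o} capacity problem. R.~Zhang and N.~Zhang \cite{ZZ},
working on the same problem in $\R^3$, likewise gain a power of the
scale in the capacity error. The underlying contrast, between the $H^1$
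norm for perimeter and the $H^{1/2}$ norm for capacity, is familiar
from the study of nearly spherical sets \cite{Fuglede,DMM,Mukoseeva}.
No result of these papers is needed below. The passage from (i) to (ii)
is not new: it is the argument of \cite[Section~4]{FZ}, based on a
computation in \cite[Lemma~8]{LXZ}, and we include it in full.

\medskip
\textit{Organization of the paper.}
Section~\ref{sec:prelim} recalls a few standard facts.
Section~\ref{sec:geometric} defines the ridge and proves part (i).
Section~\ref{sec:analytic} deduces part (ii).

\section{Preliminaries}\label{sec:prelim}

A general reference for convex bodies is \cite{Schneider}. The
definitions show that $\Phi_p$ and $C_p$ are homogeneous of degree
$n-p$ under dilations.

Let $K\in\Kzero$ have smooth boundary. Its Minkowski functional is
$r_K(x)=\inf\{s>0:x\in sK\}$, and its radial function on $\Sph$ is
$\rho_K=1/r_K$. The gradient $\nabla r_K$ is homogeneous of degree
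zero, and Euler's identity gives
\begin{equation}\label{eq:normal}
\nabla r_K(x)=\frac{\nu}{x\cdot\nu},\qquad x\in\partial K.
\end{equation}
Under $x=\rho_K(\theta)\theta$, the measure $(x\cdot\nu)\,d\Haus(x)$
becomes $\rho_K(\theta)^n\,d\sigma(\theta)$. Hence
\begin{equation}\label{eq:v}
v_K(u)=\frac1b\int_{\Sph}|u\cdot\nabla r_K(\theta)|^p
\rho_K(\theta)^n\,d\sigma(\theta),
\end{equation}
where the constant $b>0$ is determined by
\begin{equation}\label{eq:b}
\int_{\Sph}|u\cdot y|^p\,d\sigma(u)=b|y|^p,\qquad y\in\R^n.
\end{equation}

If $F$ is a Lipschitz function on $\R^n$ that equals $1$ on $K$ and
tends to $0$ at infinity, then
\begin{equation}\label{eq:test}
C_p(K)\leq\int_{\R^n\setminus K}|\nabla F|^p\,dx .
\end{equation}
Indeed, for $0<\delta<1/2$ the function $(F-\delta)_+/(1-2\delta)$ is
nonnegative, has compact support, and exceeds $1$ near $K$. Its
mollifications at small scales are therefore admissible for $C_p(K)$.
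Mollification does not increase the $L_p$ norm of the gradient, so
\eqref{eq:test} follows on letting $\delta\to0$.

For nonnegative $f\in C_c^\infty(\R^n)$, put $[f]_t=\{f\geq t\}$. If
$t>0$ is a regular value and $[f]_t\neq\varnothing$, the
\emph{$L_p$ convexification} $\lev f$ is the unique origin-symmetric
$L\in\Kzero$ such that
\begin{equation}\label{eq:conv}
\int_{\partial L}\phi(\nu_L)\,(x\cdot\nu_L)^{1-p}\,d\Haus
=\int_{\partial[f]_t}\phi\left(-\frac{\nabla f}{|\nabla f|}\right)
|\nabla f|^{p-1}\,d\Haus
\end{equation}
for all even $\phi\in C(\Sph)$; see \cite[Section~4.1]{LXZ}. Empty
level sets contribute zero to the integrals in Theorem~\ref{thm:main}.

Finally, we fix once and for all a function $g\in C^\infty(\R)$ with
\[
g=1\ \text{ on }(-\infty,1],\qquad
g'<0\ \text{ on }(1,2),\qquad
g=0\ \text{ on }[2,\infty).
\]

\section{Proof of (\textnormal{i}) in Theorem \ref{thm:main}}
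\label{sec:geometric}

Let $0<\eps<1/4$ be small. All implied constants depend only on $n$,
$p$ and $g$. Define a smooth even function on $\Sph$ by
\[
w(\theta)=\eps^3g\bigl(|\theta_n|/\eps\bigr).
\]
It is supported in the band $\Omega=\{\theta\in\Sph:|\theta_n|\leq2\eps\}$.
With $\gs$ denoting the spherical gradient,
\begin{equation}\label{eq:size}
0\leq w\leq\eps^3,\qquad |\gs w|=O(\eps^2),\qquad
\sigma(\Omega)=O(\eps).
\end{equation}
Since $|\gs\theta_n|^2=1-\theta_n^2$, the substitution
$|\theta_n|=\eps t$ gives
\begin{equation}\label{eq:gain}
\int_{\Sph}|\gs w|^2\,d\sigma
=2(n-1)\omega_{n-1}\,\eps^5\int_1^2g'(t)^2(1-\eps^2t^2)^{\frac{n-1}2}\,dt
\geq c\,\eps^5,
\end{equation}
with $c>0$ independent of $\eps$.

Let $K_\eps$ be the origin-symmetric star body with radial function
$\rho=e^w$. Thus $K_\eps=\{r\leq1\}$, where $r(x)=|x|e^{-w(x/|x|)}$ and
$r(0)=0$. On $\Sph$, the function $x\mapsto w(x/|x|)$ and its partial
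derivatives of order at most two are $O(\eps)$. The Hessian of $r^2$ is
homogeneous of degree zero, so it equals $2I+O(\eps)$ on all of
$\R^n\setminus\{0\}$, and it is positive definite for small $\eps$.
Then $r^2$ is convex on each line that misses the origin, and by
continuity on every line. Hence $K_\eps\in\Kzero$. Its boundary is the
regular level set $\{r^2=1\}$ of a smooth function with positive
definite Hessian, and so is $C^\infty$ with positive Gauss curvature.

We first estimate the integral affine surface area.

\begin{lemma}\label{lem:Phi}
As $\eps\to0$,
\[
\Phi_p(K_\eps)=M+(n-p)\int_{\Sph}w\,d\sigma
+\frac p2\int_{\Sph}|\gs w|^2\,d\sigma+O(\eps^6).
\]
\end{lemma}

\begin{proof}
Write $v=v_{K_\eps}$. Since $\nabla r(\theta)=e^{-w}(\theta-\gs w)$,
formula \eqref{eq:v} reads
\begin{equation}\label{eq:vw}
v(u)=\frac1b\int_{\Sph}e^{(n-p)w}\,|u\cdot(\theta-\gs w)|^p\,d\sigma(\theta).
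\end{equation}
The integrand equals $|u\cdot\theta|^p$ outside $\Omega$. On $\Omega$
it equals $|u\cdot\theta|^p+O(\eps^2)$, by \eqref{eq:size} and because
$t\mapsto|t|^p$ is locally Lipschitz. As $\sigma(\Omega)=O(\eps)$, we
get $v=1+O(\eps^3)$ uniformly on $\Sph$. Linearizing the two powers in
\eqref{eq:Phi} at $1$ therefore gives
\[
\Phi_p(K_\eps)
=M\Bigl(1-\frac np\avg{v-1}+O(\eps^6)\Bigr)^{-p/n}
=M\avg v+O(\eps^6).
\]
Now integrate \eqref{eq:vw} in $u$. By \eqref{eq:b} and
$\gs w\perp\theta$,
\[
M\avg v=\int_{\Sph}e^{(n-p)w}\bigl(1+|\gs w|^2\bigr)^{p/2}\,d\sigma .
\]
By \eqref{eq:size}, this integrand is
$1+(n-p)w+\frac p2|\gs w|^2+O(\eps^6)$.
\end{proof}

The capacity obeys an upper bound of the same form, but without the
gradient term.

\begin{lemma}\label{lem:cap}
As $\eps\to0$,
\[
\gam C_p(K_\eps)\leq M+(n-p)\int_{\Sph}w\,d\sigma+O(\eps^6).
\]
\end{lemma}

\begin{proof}
Put $\mu=(n-p)/(p-1)$, so that $\gam=\mu^{1-p}$ and
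$(\mu+1)(p-1)=n-1$. Let
\[
a(\theta)=1-\rho(\theta)^{-\mu}=1-e^{-\mu w(\theta)},
\qquad
\chi(s)=g\Bigl(\frac{s-1}{\eps}\Bigr).
\]
Then $0\leq a\leq\mu w$ and $|\gs a|\leq\mu|\gs w|$. Also
$\chi(\rho)=1$, because $\rho\leq e^{\eps^3}\leq1+\eps$. Define $F=1$
on $K_\eps$ and
\[
F(s\theta)=s^{-\mu}+a(\theta)\chi(s)
\qquad\text{for }\theta\in\Sph,\ s\geq\rho(\theta).
\]
The two definitions agree on $\partial K_\eps$. Thus $F$ is Lipschitz
and tends to $0$ at infinity, and \eqref{eq:test} applies.

Outside $K_\eps$ we have $\nabla F=y+z$, where
\[
y=-\mu s^{-\mu-1}\theta,\qquad
z=a\chi'\,\theta+s^{-1}\chi\,\gs a .
\]
The vector $z$ vanishes off the layer
$\Lambda=\{s\theta:\theta\in\Omega,\ \rho(\theta)\leq s\leq1+2\eps\}$,
which has volume $O(\eps^2)$. On $\Lambda$, we have $|z|=O(\eps^2)$ by
\eqref{eq:size} and $\chi'=O(1/\eps)$, while $|y|$ lies between two
positive constants. Since $y\cdot z=-|y|\,a\chi'$, Taylor's formula
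gives
\[
|\nabla F|^p=|y|^p-p|y|^{p-1}a\chi'+O(\eps^4)\,\mathbf 1_\Lambda .
\]
We integrate this in polar coordinates, using
$s^{n-1}|y|^{p-1}=\mu^{p-1}$ and $\int_\rho^\infty\chi'\,ds=-1$:
\begin{align*}
\gam C_p(K_\eps)
&\leq\int_{\Sph}\int_{\rho}^\infty
\bigl(\mu s^{-\mu-1}-p\,a\chi'\bigr)\,ds\,d\sigma+O(\eps^6)\\
&=\int_{\Sph}\bigl(\rho^{-\mu}+pa\bigr)\,d\sigma+O(\eps^6)
=M+(p-1)\int_{\Sph}a\,d\sigma+O(\eps^6).
\end{align*}
Finally, $(p-1)a\leq(p-1)\mu w=(n-p)w$.
\end{proof}

\begin{proof}[Proof of (i) in Theorem \ref{thm:main}]
Lemmas~\ref{lem:Phi} and~\ref{lem:cap}, together with \eqref{eq:gain},
give
\[
\Phi_p(K_\eps)-\gam C_p(K_\eps)\geq\frac{pc}2\,\eps^5-O(\eps^6).
\]
This is positive for all sufficiently small $\eps>0$, and we have seen
that $K_\eps$ then has the required symmetry, smoothness and curvature.
\end{proof}

\section{Proof of (\textnormal{ii}) in Theorem \ref{thm:main}}
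\label{sec:analytic}

As in \cite[Section~4]{FZ}, we use a function whose level sets are
dilates of a single body.

\begin{proposition}\label{prop:transfer}
Let $K\in\Kzero$ be origin-symmetric with $C^\infty$ boundary, and let
$f=g\circ r_K$. Then $0\leq f\in C_c^\infty(\R^n)$, and for
$\Psi\in\{\Phi_p,C_p\}$,
\[
\int_0^\infty\Psi(\lev f)\,dt=A\,\Psi(K),
\qquad\text{where}\quad
A=\int_1^2|g'(s)|^ps^{n-1}\,ds\in(0,\infty).
\]
\end{proposition}

\begin{proof}
The function $f$ takes values in $[0,1]$, equals $1$ on $K$, and
vanishes outside $2K$. It is smooth because $r_K$ is smooth away from
the origin.

Each $t\in(0,1)$ equals $g(s)$ for exactly one $s\in(1,2)$, and then
$[f]_t=sK$. By \eqref{eq:normal},
$\nabla f(sx)=g'(s)\,\nu_K/(x\cdot\nu_K)\neq0$ for $x\in\partial K$.
The right side of \eqref{eq:conv} is therefore
\[
|g'(s)|^{p-1}s^{n-1}\int_{\partial K}\phi(\nu_K)\,(x\cdot\nu_K)^{1-p}\,d\Haus .
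\]
The left side of \eqref{eq:conv} is homogeneous of degree $n-p$ in $L$.
Hence $\lev f=\lambda K$, where $\lambda^{n-p}=|g'(s)|^{p-1}s^{n-1}$,
and so
\[
\Psi(\lev f)=|g'(s)|^{p-1}s^{n-1}\,\Psi(K).
\]
The level sets with $t>1$ are empty. Integrating over $0<t<1$ with the
substitution $t=g(s)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of (ii) in Theorem \ref{thm:main}]
Take $K$ from part (i) and $f=g\circ r_K$. By
Proposition~\ref{prop:transfer},
\[
\int_0^\infty\Phi_p(\lev f)\,dt-\gam\int_0^\infty C_p(\lev f)\,dt
=A\bigl(\Phi_p(K)-\gam C_p(K)\bigr)>0. \qedhere
\]
\end{proof}

\end{document}
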